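\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title{Collective observables determine the growth law and the heterogeneity of an ensemble of populations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider repeated experiments of population growth in which the initial size, the growth rate and the carrying capacity all vary between replicas, and only the distribution of sizes at each time is recorded. We prove that these data, on any time window, determine both the growth law, within an infinite-dimensional class containing the Verhulst and Richards laws, and the joint distribution of the three parameters. No independence or parametric form is assumed. The rate is bounded above and away from zero, and a tail condition is imposed whose exponent is optimal. For bounded parameters, the moments with orders in a set $S$ suffice exactly when $\sum_{m\in S}1/m$ diverges. Uniqueness can fail for log-normal parameters, and also when a random immigration rate is added.
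\end{abstract}

\section{Introduction}
\label{sec:intro}

Inferring the rules obeyed by the members of a large collection from measurements of the collection as a whole is a recurring task in physics and biology. It is hardest when the members differ from one another, because an observed feature may then come either from the common rule or from the differences.

Population dynamics offers a basic instance. The standard description of limited growth is the Verhulst equation \cite{verhulst},
\begin{equation}
\label{eq:ver}
\frac{dP}{dt}=rP\left(1-\frac PK\right),\qquad P(0)=P_0 ,
\end{equation}
with growth rate $r$ and carrying capacity $K$. When an experiment is repeated, none of $P_0$, $r$, $K$ is reproduced exactly. Measurement also often destroys the sample. One then has no individual trajectories, but only the distribution of $P(t)$ over the replicas at each sampling time. We call this distribution a \emph{snapshot}.

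Carletti and Fanelli \cite{CF} obtained exact formulas for the snapshots of (\ref{eq:ver}) and for their moments when $P_0$ alone is random. They observed that the ensemble mean is not a logistic curve, so that variability can be mistaken for a failure of the growth law. They also used their formula to estimate $r$, taking the growth law and the distribution of $P_0$ as known. The calculation of snapshots has since been extended to random $r$ and $K$ \cite{dorini1,dorini2} and to rates which are random functions of time \cite{cortes}.

Less is known in the opposite direction. Browning et al.\ \cite{browning} treat (\ref{eq:ver}) with all three parameters random, and assess numerically whether parametric distributions can be recovered from snapshots. Lyons, Dukic and Bortz \cite{lyons} infer a growth law together with the parameter distribution, but from individual trajectories and with a finite list of candidate laws. The closest nonparametric uniqueness theorems are those for ensembles of linear systems \cite{zeng} and for regression with random coefficients \cite{BM,masten,GG}. They apply to (\ref{eq:ver}) if $r$ is a known constant, since $1/P$ is then linear in two random coefficients. They also apply if $K$ is a known constant, since $\log[P/(K-P)]$ is then affine in $t$. With three random parameters there is no such reduction. A count of variables even suggests non-uniqueness, as the data depend on size and time while the unknown distribution has three arguments. For a quadratic polynomial in $t$ with three random coefficients, uniqueness does fail \cite{GG}.

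We show that for population growth uniqueness holds, even if the growth law is unknown. We replace (\ref{eq:ver}) by
\begin{equation}
\label{eq:model}
\frac{dP}{dt}=rP\,g\!\left(\frac PK\right),\qquad P(0)=P_0 ,
\end{equation}
and prove, under hypotheses (H1)--(H3) below, that the snapshots on any time window determine both the function $g$ and the joint law of $(P_0,r,K)$. In particular, variability within this class can never imitate a change of growth law. To our knowledge the recovery of the joint law is new even when $g(x)=1-x$ is given in advance.

Analytic continuation in the observed variable and the use of moment determinacy are familiar from \cite{BM,masten,GG}. We add two steps. First, we use moments of imaginary order, for which the successive nonlinear corrections have disjoint spectra in time. Second, we recover $g$ from these corrections through Lagrange's inversion formula.

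Section \ref{sec:mom} derives the evolution of the moments of imaginary order. Section \ref{sec:inv} inverts it and arrives at the main result, Theorem \ref{thm:main}. Section \ref{sec:bdd} specializes to bounded parameters and treats ordinary moments, measurement error and discrete sampling. Section \ref{sec:ghost} constructs distinct ensembles with identical snapshots, which mark the limits of the theorem. Two lemmas are proved in the appendices.

\section{On the evolution of the moments of imaginary order}
\label{sec:mom}

By a \emph{growth law} we mean a function $g(x)=\gamma(x^\theta)$ on $[0,1]$, where $\theta>0$, $\gamma$ is real analytic in a neighbourhood of $[0,1]$, and
\[
\gamma(0)=1,\qquad \gamma>0\ \text{ on }[0,1),\qquad \gamma(1)=0 .
\]
Examples are the Verhulst law $1-x$, the Richards laws $1-x^\theta$ \cite{richards}, the food-limited laws $(1-x)/(1+cx)$ and the weak Allee laws $(1-x)(1+cx)$, with $c>0$. Neither $\theta$ nor $\gamma$ will be assumed known. For small $x$ we write
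\begin{equation}
\label{eq:q}
\frac1{g(x)}=\sum_{\lambda\ge0}q_\lambda x^\lambda ,
\end{equation}
where $q_0=1$ and $q_\lambda=0$ unless $\lambda\in\theta\N_0$. We denote by $\ell$ the smallest positive $\lambda$ with $q_\lambda\ne0$.

An \emph{ensemble} is a pair $(g,\mu)$, where $g$ is a growth law and $\mu$ is a probability distribution of $(P_0,r,K)$ on $\{0<P_0<K,\ r>0\}$. Averages over the ensemble are written $\av{\cdot}$.

To solve (\ref{eq:model}), put
\[
W(x)=x\exp\int_0^x\left(\frac1{g(y)}-1\right)\frac{dy}{y},\qquad 0<x<1 .
\]
Then $W'/W=1/(xg)$. Since $g$ is analytic and vanishes at $1$, $W$ is an increasing bijection from $(0,1)$ onto $(0,\infty)$. With $h=W^{-1}$,
\begin{equation}
\label{eq:sol}
P(t)=K\,h(we^{rt}),\qquad w:=W(P_0/K).
\end{equation}
This solution exists for all real $t$. It tends to $0$ as $t\to-\infty$ and to $K$ as $t\to+\infty$. For the Verhulst law, $\ell=1$ and $w=P_0/(K-P_0)$.

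We shall use the following hypotheses.
\begin{itemize}
\item[(H1)] There are constants $0<r_-\le r_+<\infty$ with $r_-\le r\le r_+$ almost surely.
\item[(H2)] $\av{w^m}<\infty$ and $\av{K^{-m}}<\infty$ for every $m>0$.
\item[(H3)] The law of $w^\ell$ is determined by its moments among the laws on $[0,\infty)$.
\end{itemize}
By Hardy's criterion \cite{hardy}, (H3) holds whenever
\begin{equation}
\label{eq:hardy}
\av{\exp\left(c\,w^{\ell/2}\right)}<\infty\quad\text{for some }c>0 .
\end{equation}
The conditions on $w$ only limit the frequency of replicas which start almost saturated. They are automatic if $P_0/K$ stays away from $1$.

Assume (H1) and (H2), and consider the moments
\[
M(z,t)=\av{P(t)^z},\qquad z\in i\R .
\]
As a function of $z$, this is the characteristic function of $\log P(t)$, so it is equivalent to the snapshot at time $t$.

We first show that $M$ is analytic in time. The function $H(s)=\log h(e^s)$ is negative and solves $H'=\gamma(e^{\theta H})$. For some $\epsilon_0>0$, the map $y\mapsto\gamma(e^{\theta y})$ is holomorphic and bounded in the complex $\epsilon_0$-neighbourhood of $(-\infty,0]$. By Cauchy's existence theorem there is $\delta>0$ such that, for every real $s_0$, $H$ extends holomorphically to the disc $|s-s_0|<\delta$ and satisfies $|H(s)-H(s_0)|<\epsilon_0$ there. These extensions agree on the real axis, and so they define $H$ on the strip $|\operatorname{Im}s|<\delta$. Since $\log P(t)=\log K+H(\log w+rt)$, every trajectory is holomorphic in the strip $|\operatorname{Im}t|<\delta/r_+$, where
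\begin{equation}
\label{eq:strip}
|P(t)|\le Ke^{\epsilon_0},\qquad |P(t)^z|\le e^{\epsilon_0|z|}\quad(z\in i\R).
\end{equation}
Hence $M(z,\cdot)$ is holomorphic in this strip.

Next we expand $M$ for negative times. Set $u=x^\theta$ and
\[
\phi(u)=\frac1\theta\int_0^u\left(\frac1{\gamma(v)}-1\right)\frac{dv}{v},
\]
so that $W(x)=xe^{\phi(u)}$. The map $u\mapsto\omega=ue^{\theta\phi(u)}$ is conformal near $0$, and $d\omega/\omega=du/(u\gamma(u))$. If $y=W(x)$, then $\omega=y^\theta$ and $(h(y)/y)^z=e^{-z\phi(u)}$. For every complex $z$ and all small $y>0$ we therefore have a convergent series
\begin{equation}
\label{eq:p}
\left(\frac{h(y)}y\right)^z=\sum_{\lambda\ge0}p_\lambda(z)\,y^\lambda ,
\end{equation}
with $p_\lambda=0$ unless $\lambda\in\theta\N_0$. Changing the variable from $\omega$ to $u$ in Cauchy's formula for the coefficients gives Lagrange's formula
\begin{equation}
\label{eq:lagrange}
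p_{j\theta}(z)=\frac1{2\pi i}\oint e^{-z\phi}\,\frac{d\omega}{\omega^{j+1}}
=\frac1{2\pi i}\oint\frac{e^{-(z+j\theta)\phi(u)}}{\gamma(u)}\,\frac{du}{u^{j+1}} .
\end{equation}
As $\phi(0)=0$, each $p_\lambda$ is a polynomial in $z$. For the Verhulst law, $p_j(z)=\binom{-z}{j}$.

We need two consequences of (\ref{eq:lagrange}). At $z=-j\theta$ the exponential equals $1$, whence
\begin{equation}
\label{eq:key}
p_\lambda(-\lambda)=q_\lambda\qquad\text{for all }\lambda\ge0 .
\end{equation}
Moreover, $\phi(u)$ begins with the term $(q_\ell/\ell)u^{\ell/\theta}$. Expanding the exponential, we find
\begin{equation}
\label{eq:lead}
p_{n\ell}(z)=\frac1{n!}\left(-\frac{q_\ell}{\ell}\,z\right)^n+\text{terms of lower degree},\qquad n\in\N_0 .
\end{equation}

Now fix $z\in i\R$ and $L>0$. There is a constant $C$ such that
\[
\Big|\left(h(y)/y\right)^z-\sum_{\lambda<L}p_\lambda(z)y^\lambda\Big|\le Cy^L\qquad\text{for all }y>0 .
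\]
For small $y$ this follows from (\ref{eq:p}), and for the remaining $y$ from $|(h(y)/y)^z|=1$. Put $y=we^{rt}$, multiply by the unimodular factor $(Ky)^z$, and average. By (\ref{eq:sol}), (H1) and (H2), we obtain for every $L>0$
\begin{equation}
\label{eq:exp}
M(z,t)=\sum_{\lambda<L}p_\lambda(z)\av{K^zw^{z+\lambda}e^{(z+\lambda)rt}}+O\left(e^{Lr_-t}\right),\qquad t\le0 .
\end{equation}

The exponents in the term of order $\lambda$ lie on the segment $(z+\lambda)[r_-,r_+]$. For real $z$ and $r_-<r_+$ such segments overlap at high orders, and the terms are mixed. For imaginary $z\ne0$ they lie on different rays from the origin. This is the reason for using moments of imaginary order.

\section{Recovering the growth law and the distribution of the parameters}
\label{sec:inv}

Let $(g,\mu)$ and $(\tilde g,\tilde\mu)$ be two ensembles which satisfy (H1) and (H2). We may take the same $r_\pm$ for both, and we mark with a tilde the quantities belonging to the second. Suppose that their snapshots agree at all times of a set $T\subset[0,\infty)$ which has a finite accumulation point.

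For each $z\in i\R$, the functions $M(z,\cdot)$ and $\tilde M(z,\cdot)$ are holomorphic in a common strip and agree on $T$. They therefore agree at all real times, negative ones included. Letting $t\to+\infty$ shows that $K$ and $\tilde K$ have the same law.

Fix $z\in i\R\setminus\{0\}$. For $\lambda$ in the locally finite set $\Lambda=\theta\N_0\cup\tilde\theta\N_0$, define a finite complex measure on $[r_-,r_+]$ by
\[
\nu_\lambda(B)=p_\lambda(z)\av{K^zw^{z+\lambda}\,\mathbf 1_B(r)}-\tilde p_\lambda(z)\av{\tilde K^z\tilde w^{z+\lambda}\,\mathbf 1_B(\tilde r)} .
\]
Subtracting the two expansions (\ref{eq:exp}) gives, for every $L>0$,
\begin{equation}
\label{eq:sep}
\sum_{\lambda\in\Lambda,\ \lambda<L}\ \int e^{(z+\lambda)rt}\,d\nu_\lambda(r)=O\left(e^{Lr_-t}\right),\qquad t\le0 .
\end{equation}
By Lemma \ref{lem:sep} in Appendix \ref{app:sep}, this forces every $\nu_\lambda$ to vanish. Thus, for all $\lambda\ge0$ and all Borel sets $B$,
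\begin{equation}
\label{eq:terms}
p_\lambda(z)\av{K^zw^{z+\lambda}\,\mathbf 1_B(r)}=\tilde p_\lambda(z)\av{\tilde K^z\tilde w^{z+\lambda}\,\mathbf 1_B(\tilde r)},\qquad z\in i\R ,
\end{equation}
the case $z=0$ following by continuity.

We now recover the growth law. For $\lambda>0$ let
\[
A_\lambda(z)=p_\lambda(z)\av{K^zw^{z+\lambda}} .
\]
If $\operatorname{Re}z=-s\lambda$ with $0\le s\le1$, then
\[
\left|K^zw^{z+\lambda}\right|=\left(K^{-\lambda}\right)^s\left(w^\lambda\right)^{1-s}\le K^{-\lambda}+w^\lambda .
\]
By (H2), $A_\lambda$ is continuous on the strip $-\lambda\le\operatorname{Re}z\le0$ and holomorphic inside it. The same is true of $\tilde A_\lambda$. By (\ref{eq:terms}) with $B=[r_-,r_+]$, the difference $A_\lambda-\tilde A_\lambda$ vanishes on the imaginary axis. The Schwarz reflection principle and the identity theorem show that it vanishes on the whole strip. At $z=-\lambda$ the variable $w$ drops out, and (\ref{eq:key}) gives
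\begin{equation}
\label{eq:law}
q_\lambda=\frac{A_\lambda(-\lambda)}{\av{K^{-\lambda}}} .
\end{equation}
Both the numerator and the denominator are the same for the two ensembles. Hence $q_\lambda=\tilde q_\lambda$ for all $\lambda$, and $g=\tilde g$ near $0$ by (\ref{eq:q}). Both laws are analytic on $(0,1]$, so $g=\tilde g$.

It remains to recover $\mu$, and for this we assume that the first ensemble satisfies (H3). We now know that $\tilde p_\lambda=p_\lambda$, $\tilde h=h$ and $\tilde\ell=\ell$. Put $U=w^\ell$ and $V=Kw$, and take $\lambda=n\ell$ in (\ref{eq:terms}). By (\ref{eq:lead}) the polynomial $p_{n\ell}$ has only finitely many zeros. Dividing by it and using continuity in $z$, we get
\[
\av{U^nV^z\,\mathbf 1_B(r)}=\av{\tilde U^n\tilde V^z\,\mathbf 1_B(\tilde r)},\qquad n\in\N_0,\quad z\in i\R .
\]
For fixed $n$ and $B$, the two sides are Fourier transforms of finite measures in the variable $\log V$. By uniqueness of the Fourier transform,
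\begin{equation}
\label{eq:cond}
\av{U^n\,\mathbf 1_E(V,r)}=\av{\tilde U^n\,\mathbf 1_E(\tilde V,\tilde r)},\qquad n\in\N_0 ,
\end{equation}
for all Borel rectangles $E$, and therefore for all Borel sets $E$.

Let $\pi_E$ be the measure $A\mapsto\av{\mathbf 1_A(U)\mathbf 1_E(V,r)}$, and define $\tilde\pi_E$ in the same way. By (\ref{eq:cond}), $\tilde\pi_E+\pi_{E^c}$ is a probability measure on $[0,\infty)$ with the same moments as $\pi_E+\pi_{E^c}$, which is the law of $U$. By (H3) the two coincide, so $\tilde\pi_E=\pi_E$. Thus $(U,V,r)$ and $(\tilde U,\tilde V,\tilde r)$ have the same law. Since $w=U^{1/\ell}$, $K=V/w$ and $P_0=Kh(w)$, we conclude that $\mu=\tilde\mu$. We have proved the following.

\begin{theorem}
\label{thm:main}
Let $(g,\mu)$ and $(\tilde g,\tilde\mu)$ be ensembles satisfying {\rm(H1)} and {\rm(H2)}. Suppose that their snapshots agree on a set of times with a finite accumulation point. Then $g=\tilde g$. If one of the two ensembles also satisfies {\rm(H3)}, then $\mu=\tilde\mu$.
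\end{theorem}

The observation window can be arbitrarily short. It need not contain the initial time, the exponential phase or the approach to saturation. The law $\mu$ need not have a density, and its three components may depend on one another in any way.

\section{Bounded parameters}
\label{sec:bdd}

Call an ensemble \emph{bounded} if $r$ and $K$ take values in compact subsets of $(0,\infty)$ and $P_0/K\le1-\epsilon$ for some $\epsilon>0$. The bounds need not be known. Such an ensemble satisfies (H1)--(H3). The main example of \cite{CF}, with $r$ and $K$ fixed and $P_0/K$ uniform on $[0,1/2]$, is of this kind.

The observables of \cite{CF} are the ordinary moments $\av{P(t)^m}$, and we ask how many of them are needed. Let $S$ be a set of positive integers. M\"untz's theorem states that, for $0\le x_1<x_2$, the span of $1$ and the powers $x^m$, $m\in S$, is dense in $C[x_1,x_2]$ if and only if $\sum_{m\in S}1/m=\infty$; see \cite[Chapter 4]{BE}.

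If the sum diverges, the moments with orders in $S$ determine each snapshot, because $P(t)$ is bounded. Theorem \ref{thm:main} then applies.

If the sum converges, the Hahn--Banach theorem gives a nonzero signed measure on $[1,2]$ which annihilates $1$ and all $x^m$, $m\in S$. Its normalized positive and negative parts are two different laws for $K$ with the same moments of these orders. Take the Verhulst law with $r=1$ and $P_0=K/2$. Then $P(t)=K/(1+e^{-t})$, so the two ensembles have the same $\av{P(t)^m}$ for all $m\in S$ and all $t$. This proves:

\begin{corollary}
\label{cor:muntz}
Let $T\subset[0,\infty)$ have a finite accumulation point. The moments $\av{P(t)^m}$, $m\in S$, $t\in T$, determine $(g,\mu)$ among the bounded ensembles if and only if $\sum_{m\in S}1/m=\infty$.
\end{corollary}

\begin{remark}[Measurement error of unknown distribution]
Suppose that one records $P(t)+\varepsilon$, where $\varepsilon$ is independent of the parameters and has an unknown law which is the same at all times. Whether such an error can be told apart from true variability is one of the questions studied numerically in \cite{browning}. For bounded ensembles, the noisy snapshots on $T$ determine $g$, $\mu$ and the law of $\varepsilon$.

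To see this, note that their characteristic function is $\av{e^{i\xi\varepsilon}}\av{e^{i\xi P(t)}}$. By (\ref{eq:strip}) it is holomorphic in $t$ in a strip, so it is determined for all real $t$. Its limit as $t\to-\infty$ is $\av{e^{i\xi\varepsilon}}$, which gives the law of $\varepsilon$. This factor is nonzero for small $\xi$, and so $\av{e^{i\xi P(t)}}$ is determined for small $\xi$. For real $t$ the latter is an entire function of $\xi$. The true snapshots are thus determined, and Theorem \ref{thm:main} applies.
\end{remark}

\begin{remark}[Equally spaced sampling times]
Consider bounded ensembles for which, in addition, $g'(1)<0$ and $P_0/K$ is bounded away from $0$. Among these, the snapshots at any increasing sequence of positive times $t_k\to\infty$ with $\sum1/t_k=\infty$ determine $(g,\mu)$. Equally spaced times are an example.

Indeed, put $\beta=-g'(1)$. Since $W'/W-1/(\beta(1-x))$ is holomorphic at $x=1$, the function $W^{-\beta}$ extends holomorphically there with a simple zero. Inverting it, we see that for large $s$, $H(s)$ is a function of $e^{-\beta s}$ which is holomorphic near $0$. As $w$ and $r$ are bounded below, $M(z,\cdot)$ extends to a bounded holomorphic function on a half-plane $\operatorname{Re}t>t_*$. The zeros of a nonzero bounded holomorphic function there satisfy the Blaschke condition, which the $t_k$ violate. Two such ensembles which agree at all $t_k$ therefore agree at all large times, and Theorem \ref{thm:main} applies.
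\end{remark}

\section{Distinct ensembles with identical snapshots}
\label{sec:ghost}

We now show that the tail conditions cannot be dropped, and that a fourth random parameter can destroy uniqueness. For the Richards law $1-x^\theta$, the solution (\ref{eq:sol}) reads
\begin{equation}
\label{eq:lin}
P(t)^{-\theta}=a+be^{-\theta rt},\qquad a=K^{-\theta},\quad b=P_0^{-\theta}-K^{-\theta},\quad w^\theta=a/b .
\end{equation}
Any distribution of positive $(a,b,r)$ defines an ensemble.

We begin with (H2). Let $0<\theta'<\theta$ and $\alpha=\theta'/\theta$. Let $Z,Z'$ be independent positive stable variables with $\av{e^{-\xi Z}}=e^{-\xi^\alpha}$. Recall that, for real $m$, $\av{Z^m}<\infty$ exactly when $m<\alpha$ \cite{feller}. Take $r=1$, $a=Z$ and $b=Z'$ in (\ref{eq:lin}). By stability, $Z+Z'e^{-\theta t}$ has the law of $Z(1+e^{-\theta't})^{1/\alpha}$. Hence $P(t)$ has the law of
\[
Z^{-1/\theta}\left(1+e^{-\theta't}\right)^{-1/\theta'} .
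\]
This is the solution for the law $1-x^{\theta'}$ with $K=Z^{-1/\theta}$, $r=1$ and $w=1$. In both ensembles $\av{K^{-m}}$ and $\av{w^m}$ are finite for $0<m<\theta'$.

\begin{proposition}
\label{prop:stable}
For any $0<\theta'<\theta$ there are ensembles with the growth laws $1-x^{\theta'}$ and $1-x^\theta$ which have the same snapshots at all times, satisfy {\rm(H1)}, and satisfy {\rm(H2)} for all $m<\theta'$. Thus no finite range of orders $m$ suffices in {\rm(H2)}.
\end{proposition}

We turn to (H3), for the Verhulst law $\theta=1$. Fix $\alpha\in(0,1)$ and a nonzero real function $\chi\in C_c^\infty(0,\infty)$. For $\xi,\eta>0$ put $\varphi(\xi)=\exp(-\xi^\alpha-\xi^{-\alpha})$ and
\begin{equation}
\label{eq:Psi}
\Psi(\xi,\eta,r)=\chi'(r)\varphi(\xi)\varphi(\eta)+\frac{\chi(r)}r\,(\log\eta-\log\xi)\,\varphi(\xi)\,\eta\varphi'(\eta).
\end{equation}
This function is chosen so that
\[
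\Psi(\xi,\xi e^{-rt},r)=\frac{d}{dr}\left[\chi(r)\varphi(\xi)\varphi(\xi e^{-rt})\right],
\]
and consequently
\begin{equation}
\label{eq:null}
\int_0^\infty\Psi(\xi,\xi e^{-rt},r)\,dr=0\qquad\text{for all }\xi>0\text{ and all }t .
\end{equation}

Now $\Psi$ is a sum of three products of a function of $r$, a function of $\xi$ and a function of $\eta$. Each of the last two factors is one of $\varphi$, $\varphi\log\xi$, $\xi\varphi'$, $\xi\varphi'\log\xi$, evaluated at the relevant variable. Choose $\psi$ with $\pi/2<\psi<\min\{\pi,\pi/(2\alpha)\}$. In the sector $|\arg\xi|\le\psi$ we have $\operatorname{Re}\xi^{\pm\alpha}\ge|\xi|^{\pm\alpha}\cos(\alpha\psi)$, with $\cos(\alpha\psi)>0$. All four functions therefore satisfy the assumptions of Lemma \ref{lem:lap} in Appendix \ref{app:lap}. That lemma yields a real continuous function $\sigma$ on $(0,\infty)^3$ with
\[
\Psi(\xi,\eta,r)=\int_0^\infty\!\!\int_0^\infty e^{-\xi a-\eta b}\,\sigma(a,b,r)\,da\,db
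\]
and, for some $C,c>0$,
\begin{equation}
\label{eq:tail}
|\sigma(a,b,r)|\le C\,\mathbf 1_{\operatorname{supp}\chi}(r)\,e^{-c\,\Omega(a)-c\,\Omega(b)},\qquad
\Omega(a):=a^{\frac\alpha{1+\alpha}}+a^{-\frac\alpha{1-\alpha}} .
\end{equation}
The function $\sigma$ is not zero, since $\Psi(1,1,r)=e^{-4}\chi'(r)$. By (\ref{eq:null}), the image of the signed measure $\sigma\,da\,db\,dr$ under $(a,b,r)\mapsto a+be^{-rt}$ has zero Laplace transform, and so it is zero for every $t$. In particular $\sigma$ has total mass zero.

The normalized positive and negative parts of $\sigma$ are thus two different parameter laws with the same snapshots. By (\ref{eq:tail}) they satisfy (H1) and (H2). The weighted arithmetic--geometric mean inequality gives
\[
w^{\alpha/2}=\left(a^{\frac\alpha{1+\alpha}}\right)^{\frac{1+\alpha}2}\left(b^{-\frac\alpha{1-\alpha}}\right)^{\frac{1-\alpha}2}\le\Omega(a)+\Omega(b).
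\]
Hence both laws have $\av{\exp(c'w^{\alpha/2})}<\infty$ for $0<c'<c$. Here $\alpha$ can be taken as close to $1$ as we wish.

The same $\sigma$ applies to log-normal ensembles. Suppose that $(\log K,\log w)$ is a nondegenerate Gaussian vector, so that $(\log a,\log b)$ is one as well. Suppose that $r$ is independent of it and has a continuous density with compact support in $(0,\infty)$. Choose $\chi$ supported where this density is positive. Since $\Omega(a)$ grows faster than $(\log a)^2$ at $0$ and at $\infty$, the joint density $\varrho$ of $(a,b,r)$ satisfies $|\sigma|\le C'\varrho$. For $|s|<1/C'$, the function $\varrho+s\sigma$ is then a probability density, is at most $2\varrho$, and has the same snapshots as $\varrho$. We collect the two conclusions.

\begin{proposition}
\label{prop:tail}
Let $g(x)=1-x$.
\begin{itemize}
\item[\rm(i)] For every $0<\beta<1/2$ there are two different parameter laws which satisfy {\rm(H1)}, {\rm(H2)} and $\av{\exp(w^\beta)}<\infty$, and which have the same snapshots at all times. The exponent in {\rm(\ref{eq:hardy})} therefore cannot be lowered.
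\item[\rm(ii)] Every log-normal ensemble as above shares all its snapshots with infinitely many other ensembles satisfying {\rm(H1)} and {\rm(H2)}.
\end{itemize}
\end{proposition}

For log-normal ensembles, then, the snapshots determine the growth law by Theorem \ref{thm:main}, but not the parameter law. This is a dynamical counterpart of the classical moment indeterminacy of the log-normal distribution \cite{heyde}.

Finally, add a random immigration rate $I>0$ to the Verhulst equation:
\begin{equation}
\label{eq:imm}
\frac{dP}{dt}=I+rP\left(1-\frac PK\right),\qquad 0<P_0<K .
\end{equation}
The right-hand side has a zero $\kappa<0$ and a zero larger than $K$, which we write as $\kappa+1/a$. With $\rho=r/(Ka)$ and $b=1/(P_0-\kappa)-a>0$, the solution for $t\ge0$ is
\[
P(t)=\kappa+\frac1D,\qquad D=a+be^{-\rho t}.
\]
The change of variables $(P_0,r,K,I)\mapsto(a,b,\kappa,\rho)$ is a diffeomorphism between open sets. Its inverse is given by $P_0=\kappa+1/(a+b)$, $K=2\kappa+1/a$, $r=\rho aK$ and $I=-\rho\kappa(1+a\kappa)$.

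We use a standard device of integral geometry and look for a differential operator which annihilates every observable. Let $\mathcal E=a\partial_a+b\partial_b$, so that $\mathcal ED=D$. For smooth $f$, the function $u=f(\kappa+1/D)$ satisfies
\[
\mathcal Eu=-\frac{f'}D,\qquad \mathcal E^2u=\frac{f''}{D^2}+\frac{f'}D,\qquad \partial_a\partial_\kappa u=-\frac{f''}{D^2}.
\]
Hence $\mathcal Lu=0$ for the operator $\mathcal L=\mathcal E^2+\mathcal E+\partial_a\partial_\kappa$, which depends on neither $f$ nor $t$. The formal adjoint $\mathcal L^*$ is not the zero operator on any open set. In any open set of parameters we can therefore choose a real test function $\zeta$ with $\mathcal L^*\zeta\ne0$. Integration by parts gives $\int f(P(t))\,\mathcal L^*\zeta=0$ for all $f$ and all $t\ge0$. A small multiple of $\mathcal L^*\zeta$ can be added to any density which is positive and continuous on that open set, and the result is a probability density with the same snapshots.

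\begin{proposition}
\label{prop:imm}
For equation {\rm(\ref{eq:imm})}, no law of $(P_0,r,K,I)$ with a continuous density is determined by its snapshots. This remains true within the class of compactly supported laws.
\end{proposition}

\section{Conclusion}

The formulas of \cite{CF} lead from a known growth law and a known distribution of initial sizes to the collective observables. We have shown that this correspondence is one-to-one in a much wider setting, where the growth law is unknown and the initial size, rate and capacity are all random. For bounded ensembles the result survives an additive error of unknown distribution, and M\"untz's condition says exactly which moments are needed. The counterexamples show that the tail exponent in (\ref{eq:hardy}) is optimal and that a fourth random parameter can be too many.

These are uniqueness statements for exact distributions. The proofs use analytic continuation and give no error bound for a finite number of replicas. We have also not treated replicas which start above their carrying capacity, nor decided how far (H1) can be relaxed.

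\appendix

\section{Separation of exponentials on distinct rays}
\label{app:sep}

\begin{lemma}
\label{lem:sep}
Let $z\in i\R\setminus\{0\}$ and $0<r_-\le r_+$, and let $\Lambda\subset[0,\infty)$ have finitely many points in each bounded interval. Let $\nu_\lambda$, $\lambda\in\Lambda$, be finite complex measures on $[r_-,r_+]$ such that {\rm(\ref{eq:sep})} holds for every $L>0$. Then $\nu_\lambda=0$ for all $\lambda\in\Lambda$.
\end{lemma}

\begin{proof}
Fix $\lambda_0\in\Lambda$ and choose $L>\lambda_0r_+/r_-$. Let $f(t)$ be the finite sum in (\ref{eq:sep}). The function
\[
F(\zeta)=\int_{-\infty}^0f(t)e^{-\zeta t}\,dt
\]
is holomorphic in the half-plane $\Pi=\{\operatorname{Re}\zeta<Lr_-\}$. For $\operatorname{Re}\zeta<0$ we can integrate term by term, which gives
\begin{equation}
\label{eq:cauchy}
F(\zeta)=\sum_{\lambda<L}C_\lambda(\zeta),\qquad C_\lambda(\zeta)=\int\frac{d\nu_\lambda(r)}{(z+\lambda)r-\zeta}.
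\end{equation}
Each $C_\lambda$ is holomorphic off the segment $J_\lambda=(z+\lambda)[r_-,r_+]$. These segments lie on distinct rays from the origin and do not contain it.

The open set $\Pi\setminus\bigcup_{\lambda<L}J_\lambda$ is connected. Indeed, any of its points can be moved slightly so as to lie on none of these finitely many rays, and can then be joined to $0$ along a radius. Hence (\ref{eq:cauchy}) holds throughout this set.

By the choice of $L$, the segment $J_{\lambda_0}$ has a neighbourhood in $\Pi$ which meets no other $J_\lambda$ with $\lambda<L$. There, $F-\sum_{\lambda<L,\,\lambda\ne\lambda_0}C_\lambda$ is a holomorphic extension of $C_{\lambda_0}$. Thus $C_{\lambda_0}$ extends to an entire function. It tends to zero at infinity, so it vanishes identically. For large $|\zeta|$,
\[
C_{\lambda_0}(\zeta)=-\sum_{n\ge0}\frac{(z+\lambda_0)^n}{\zeta^{n+1}}\int r^n\,d\nu_{\lambda_0}(r).
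\]
All the moments of $\nu_{\lambda_0}$ therefore vanish, and $\nu_{\lambda_0}=0$ by the Weierstrass approximation theorem.
\end{proof}

\section{A bound on inverse Laplace transforms}
\label{app:lap}

\begin{lemma}
\label{lem:lap}
Let $0<\alpha<1$ and $\pi/2<\psi<\pi$. Let $f$ be holomorphic in a neighbourhood of the sector $\{\xi\ne0:|\arg\xi|\le\psi\}$ and real on the positive axis. Suppose that $|f(\xi)|\le C\exp(-c|\xi|^\alpha-c|\xi|^{-\alpha})$ in the sector, for some $C,c>0$. Then
\[
f(\xi)=\int_0^\infty e^{-\xi a}F(a)\,da,\qquad\xi>0,
\]
where $F$ is real and continuous, and $|F(a)|\le C'e^{-c'\Omega(a)}$ for some $C',c'>0$, with $\Omega$ as in {\rm(\ref{eq:tail})}.
\end{lemma}

\begin{proof}
For real $a$ and $x>0$ define
\[
F(a)=\frac1{2\pi i}\int_{\operatorname{Re}\xi=x}e^{a\xi}f(\xi)\,d\xi .
\]
By Cauchy's theorem this does not depend on $x$. The function $F$ is continuous, and it is real because $f(\bar\xi)=\overline{f(\xi)}$. On the line of integration $|\xi|^\alpha\ge(x^\alpha+|\operatorname{Im}\xi|^\alpha)/2$, so
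\begin{equation}
\label{eq:brom}
|F(a)|\le C_1\exp\left(ax-cx^\alpha/2\right),
\end{equation}
with $C_1$ independent of $a$ and $x$. Letting $x\to\infty$ gives $F(a)=0$ for $a\le0$. Since $x$ in (\ref{eq:brom}) can be taken arbitrarily small, $e^{-\xi a}F(a)$ is integrable for each $\xi>0$. Fourier inversion then shows that $f$ is the Laplace transform of $F$.

Let $a>0$. The choice $x=(c/(4a))^{1/(1-\alpha)}$ in (\ref{eq:brom}) gives
\[
|F(a)|\le C_1\exp\left(-c_1a^{-\alpha/(1-\alpha)}\right)
\]
with $c_1>0$. The decay of $f$ at $0$ and at infinity also allows us to move the contour onto the rays $\arg\xi=\pm\psi$. This gives
\[
|F(a)|\le\frac C\pi\int_0^\infty\exp\left(-as|\cos\psi|-cs^{-\alpha}\right)e^{-cs^\alpha}\,ds\le C_2\exp\left(-c_2a^{\alpha/(1+\alpha)}\right),
\]
with $c_2>0$, because $\max\{as,s^{-\alpha}\}\ge a^{\alpha/(1+\alpha)}$ for every $s>0$. The geometric mean of the two bounds is the stated estimate.
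\end{proof}

\end{document}
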